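\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\mbar}{\overline{M}}
\DeclareMathOperator{\low}{low}

\begin{document}
\title[Stability for oriented configuration spaces]{A short proof of homological stability for oriented configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Palmer's theorem that the oriented configuration spaces $C_n^+(M,X)$ are homologically stable with slope $\frac13$. The idea is to filter configurations by the number of particles which are tied for being nearest to a point of the boundary. No simplicial resolution, highly connected complex or spectral sequence is needed. The proof works integrally, for topological manifolds and arbitrary path-connected label spaces, and it gives the sharper range obtained by Krannich.
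\end{abstract}

\maketitle

\section{Introduction}

\noindent The \emph{oriented configuration space} of $n$ particles in a manifold $M$, with labels in a space $X$, is
\[
C_n^+(M,X)=\Emb(\{1,\dots,n\},M)\times_{A_n}X^n .
\]
Using $\Sigma_n$ in place of the alternating group $A_n$ gives the unordered configuration space $C_n(M,X)$. When $M$ is the interior of a manifold with non-empty boundary, pushing in a new particle from the boundary defines a stabilisation map $s$. We give a new proof of the following result.

\begin{mainthm}
Let $M$ be the interior of a connected manifold $\mbar$ of dimension $d\geq2$ with non-empty boundary, and let $X$ be a path-connected space. Then
\[
s_*\colon H_i(C_n^+(M,X);\bbZ)\longrightarrow H_i(C_{n+1}^+(M,X);\bbZ)
\]
is an isomorphism for $i\leq\frac{n-2}{3}$ and a surjection for $i\leq\frac n3$.
\end{mainthm}

\noindent Manifolds are topological, Hausdorff and second countable. They need not be compact, orientable or smoothable. The theorem is due to Palmer \cite{Pal} with the bounds $\frac{n-5}{3}$ and $\frac{n-2}{3}$, and to Krannich \cite{Kra} with the better bounds above.

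Our proof uses only collars, transversality, and the basic properties of singular homology: excision, Mayer--Vietoris and Eilenberg--Zilber. In particular it assumes no earlier stability theorem, not even for unordered configurations.

\subsection{Background}

\subsubsection*{Unordered configuration spaces}
Stability goes back to Nakaoka \cite{Nak} for symmetric groups and to Arnol'd \cite{Arn} for braid groups. McDuff \cite{McD} treated open manifolds, Segal \cite[Appendix A]{Seg} found the slope $\frac12$, and Randal-Williams \cite{RW} obtained this slope with labels. Segal's method, streamlined by Kupers and Miller \cite{KM}, passes from $\bbR^d$ to $M$ by means of a dense open cell. For $\bbR^d$ itself it relies on results of Nakaoka or of F.~Cohen.

\subsubsection*{Oriented configuration spaces}
Alternating groups and unlabelled configurations on punctured Riemann surfaces were handled by calculation in \cite{Hau} and \cite{GKY}. We know of two proofs of the general case.

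Palmer \cite{Pal} resolves $C_n^+(M,X)$ by configurations with marked particles. He uses the connectivity of the complex of injective words, two spectral sequences, and a comparison of $M$ with a punctured copy of $M$ to show that a relative double stabilisation map is surjective on homology in a range. He then shows that it is zero in that range, using a factorisation lemma for maps of mapping cones and explicit motions of three and four particles.

Krannich \cite[Theorem D and its corollary]{Kra} extends the framework of Randal-Williams and Wahl \cite{RWW} to $E_1$-modules over $E_2$-algebras. He constructs a homotopy coherent resolution of such a module, identifies it here with a resolution by arcs whose connectivity is known from earlier work, and deduces stability for all abelian local coefficients.

Here a single filtration by open sets does the work of the resolution, the connectivity theorem and the spectral sequences. The manifold $M$ stays fixed throughout the induction. The factorisation lemma is replaced by a three-line diagram chase, valid in all degrees.

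\subsection{Remarks}

\begin{rmk}[Sources of the ideas]
The plan of proving that a relative double stabilisation is both surjective and zero is Palmer's, building on \cite{RW}. Configurations with a unique particle nearest to a given point appear in \cite[\S5]{Pal}, where they are used to fill in a puncture. Recording ties amounts to recording the first column of a Fox--Neuwirth cell \cite{FN}. For Hurwitz spaces over the plane, Ma \cite{Ma} has recently combined left and right stabilisation with a filtration of the cobar complex whose quotients are tensor products of smaller cones; this is the closest relative of \S\ref{sec:filtration} that we know. The use of a dense cell comes from \cite{Seg,KM}, and the existence of such cells is classical \cite{DH}. The chase in Lemma \ref{lem:zero} is a form of the familiar fact that the square of a central element annihilates the homology of its cone; compare the treatment of twisted coefficients in \cite[\S4]{RWW}. What we add is the observation that, once a dense half-space is chosen, the filtration by ties applies to any $M$ and $X$ and suffices for the whole induction.
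\end{rmk}

\begin{rmk}[Sharpness]
The slope $\frac13$ is optimal by the calculations of \cite{Hau,GKY}; see \cite[\S8.3]{Pal}. So are the two constants. For $M=\bbR^3$ and $X$ a point, the fundamental group of $C_n^+(M,X)$ is $A_n$. The map $H_1A_4\to H_1A_5$ is not injective, and $H_1A_2\to H_1A_3$ is not surjective.
\end{rmk}

\subsection*{Layout of the paper}
Section \ref{sec:setup} introduces a radius function on $M$ and a second stabilisation map, and section \ref{sec:sketch} outlines the argument. Section \ref{sec:estimates} contains two general position estimates, which are applied to the filtration in section \ref{sec:filtration}. The induction is carried out in section \ref{sec:proof}.

\section{Definitions and set-up}\label{sec:setup}

Fix $\mbar$ and $X$ as in the Main Theorem, together with the point $b\in\partial\mbar$ and the label $x_0\in X$ used for stabilisation. We drop $X$ from the notation.

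\subsection{Configuration spaces}
For a subspace $P\subseteq\mbar$ it is convenient to put
\[
C_n^+(P)=\bigl(\Emb(\{1,\dots,n\},P)\times X^n\bigr)\times_{\Sigma_n}\{\pm1\},
\]
where $\Sigma_n$ acts on $\{\pm1\}$ by the sign. This is a double cover of $C_n(P)$ for every $n\geq0$, and we write $\nu$ for its deck transformation. It is the space of the introduction when $n\geq2$. The change for $n\leq1$ is harmless: there the theorem only asserts surjectivity on $H_0$, and the target is path-connected.

If $c$ and $c'$ are disjoint oriented configurations, let $c\cdot c'$ be their union, oriented by concatenating the lists and multiplying the signs. Thus
\[
(\nu c)\cdot c'=\nu(c\cdot c')=c\cdot(\nu c').
\]
A point $p\in\mbar$ is regarded as an oriented configuration with label $x_0$ and sign $+1$. If $c$ has $n$ particles then $p\cdot c=\nu^n(c\cdot p)$.

The boundary of $\mbar$ has a collar \cite{Bro}. Pushing inwards along it shows that $C_n^+(M)\subseteq C_n^+(P)$ is a homotopy equivalence whenever $M\subseteq P\subseteq\mbar$. We identify the homology groups of these spaces by the inclusions. We shall mostly work with
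\[
N=M\cup\{b\},\qquad C_n=C_n(N),\qquad C_n^+=C_n^+(N).
\]

\subsection{A dense half-space}
Let $\bbH=\bbR^{d-1}\times[0,\infty)$, and let $D_k\subset\bbH$ be the closed half-ball of radius $k$ about the origin.

\begin{lem}\label{lem:dense}
There is an open embedding $e\colon\bbH\to\mbar\setminus\{b\}$ with dense image, such that $e(0)$ is joined to $b$ by a path in $\partial\mbar$.
\end{lem}

\begin{proof}
As $d\geq2$, the path-component of $b$ in $\partial\mbar$ contains a second point. Let $e_1\colon\bbH\to\mbar\setminus\{b\}$ be a chart centred there, and let $p_1,p_2,\dots$ be a dense sequence in $M$.

Suppose that an open embedding $e_k\colon\bbH\to\mbar\setminus\{b\}$ has been chosen. The manifold $M\setminus e_k(D_k)$ is homeomorphic to $M$, by a radial stretch inside $e_k(D_{k+1})$. It is therefore connected, and its compactly supported homeomorphisms act transitively on it. So there is a homeomorphism $g$ of $\mbar$, fixing $e_k(D_k)\cup\partial\mbar$ pointwise, with $p_k\in ge_k(D_{k+1})$. (If $p_k\in e_k(D_k)$, take the identity.) Put $e_{k+1}=ge_k$.

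Let $e$ be the map which agrees with $e_k$ on $D_k$ for every $k$. It is an open embedding, and its image misses $b$ and contains every $p_k$.
\end{proof}

\begin{defn}
Let $U=e(\bbH)\cap M$. This is a dense open subset of $N$, which we identify with $\bbR^{d-1}\times(0,\infty)$ by means of $e$. The \emph{radius} $r\colon N\to(0,\infty]$ is the Euclidean norm on $U$, and is $\infty$ outside $U$. For a configuration $c$ of $n$ particles in $N$, we list their radii as
\[
r_1(c)\leq\dots\leq r_n(c),\qquad\text{and put } r_{n+1}(c)=\infty .
\]
\end{defn}

\noindent For finite $k$, the set $\{r<k\}$ is open and the set $\{r\leq k\}=N\cap e(D_k)$ is closed. So $r$ and all the $r_j$ are continuous. Note that $r(b)=\infty$.

\subsection{Two ways of adding a point}
Under our identifications, the stabilisation map is
\[
s\colon C_n^+(M)\longrightarrow C_{n+1}^+,\qquad s(c)=c\cdot b .
\]
We can also add a particle which is nearer to the origin than all the others:
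\[
t\colon C_n^+\longrightarrow C_{n+1}^+,\qquad t(c)=u(c)\cdot c,\qquad
u(c)=\bigl(0,\dots,0,\tfrac12\min\{1,r_1(c)\}\bigr)\in U .
\]
Both maps commute with $\nu$, and $t$ takes $C_n^+(M)$ into $C_{n+1}^+(M)$.

\begin{lem}\label{lem:st}
We have $ts=st$, and $t_*=\nu_*^n s_*$ on $H_*C_n^+$.
\end{lem}

\begin{proof}
Since $r(b)=\infty$, both composites send $c$ to $u(c)\cdot c\cdot b$. Now slide $u(c)$ straight to the origin, and then along a fixed path in $\partial\mbar$ to $b$. This is a homotopy of maps $C_n^+(M)\to C_{n+1}^+(\mbar)$ from $t$ to the map $c\mapsto b\cdot c=\nu^n s(c)$.
\end{proof}

\subsection{Relative chain complexes}
Let $B_n\subseteq C_n$ consist of the configurations which contain $b$ with the label $x_0$. For $Y\subseteq C_n$, write $Y^+$ for its preimage in $C_n^+$ and $S(Y)$ for the singular chain complex \emph{of $Y^+$}. For $Y'\subseteq Y$ put
\[
S(Y,Y')=\frac{S(Y)}{S(Y')},\qquad
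R(Y)=\frac{S(Y)}{S(Y\cap B_n)},\qquad
R(Y,Y')=\frac{R(Y)}{R(Y')} .
\]
Each of these has a basis of singular simplices on which $\nu$ acts freely, so it is a complex of free modules over $\Lambda=\bbZ[\nu]/(\nu^2-1)$. There is a short exact sequence
\begin{equation}\label{eq:ses}
0\to S(Y\cap B_n,Y'\cap B_n)\to S(Y,Y')\to R(Y,Y')\to0 .
\end{equation}
By the five lemma, $R$ inherits excision from $S$: for open sets $V$ and $W$, the map $R(W,W\cap V)\to R(W\cup V,V)$ is a homology isomorphism.

We abbreviate $R(C_n)$ to $R_n$. The map $s$ is a homeomorphism from $C_{n-1}^+(M)$ onto $B_n^+$, both spaces being empty if $n=0$. So the exact sequence of the pair $(C_n^+,B_n^+)$ reads
\begin{equation}\label{eq:les}
H_iC_{n-1}^+\xrightarrow{\,s_*\,}H_iC_n^+\xrightarrow{\,q\,}H_iR_n
\xrightarrow{\,\partial\,}H_{i-1}C_{n-1}^+\xrightarrow{\,s_*\,}H_{i-1}C_n^+ .
\end{equation}
Since $ts=st$, the map $t$ induces a chain map $R_n\to R_{n+1}$, and $t_*$ commutes with $q$ and $\partial$.

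\begin{defn}
For a non-negatively graded chain complex $K$, let $\low K$ be the least $i$ with $H_iK\neq0$, or $\infty$ if there is no such $i$.
\end{defn}

\noindent A complex of free modules with $\low K\geq k$ is chain homotopy equivalent to one which vanishes below degree $k$. Hence, for complexes of free modules over $\bbZ$ or $\Lambda$, and the tensor product over that ring,
\begin{equation}\label{eq:kunneth}
\low(K\otimes K')\geq\low K+\low K' .
\end{equation}

\section{Sketch of the proof}\label{sec:sketch}

By \eqref{eq:les}, the main task is to show that $\low R_n\geq\frac n3$. The maps $s_*$ and $t_*$ have the same kernel and the same image, and it follows formally that $t_*^2=0$ on $H_*R_n$. So it is enough to show that $t_*$ is surjective in a range.

A generic configuration has a unique particle of least radius. Up to homotopy, and apart from the label of that particle, it comes from $t$. There are two ways to be non-generic. All $n$ particles may miss $U$, which behaves like a condition of codimension $n$. Or exactly $j\geq2$ particles may be tied for the least finite radius. This has codimension $j-1$, and the remaining particles are unconstrained up to homotopy, because the tied ones can be shrunk towards the origin. Such ties therefore contribute to $H_*R_n$ only from degree $j-1+\low R_{n-j}$ onwards.

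The worst case is $j=2$. Applying this to both maps in $R_{n-2}\to R_{n-1}\to R_n$, we need $H_{i-1}R_{n-3}=0$ in order to conclude that $H_iR_n=0$. This accounts for the slope $\frac13$.

\section{Two connectivity estimates}\label{sec:estimates}

Let $G_j\subseteq C_j(U)$ be the open set of configurations whose particles do not all have the same radius. In particular $G_1$ is empty.

\begin{lem}\label{lem:ties}
For $j\geq2$ we have $\low S(C_j(U),G_j)\geq j-1$.
\end{lem}

\begin{proof}
The radius is a smooth submersion on the half-space $U$. So in the smooth manifold of unlabelled, unordered configurations in $U$, the condition that all $j$ radii agree defines a closed submanifold of codimension $j-1$. By transversality, the pair formed by this manifold and the complement of the submanifold is $(j-2)$-connected. Forgetting labels and orientation is a fibre bundle, so by homotopy lifting $(C_j^+(U),G_j^+)$ is also $(j-2)$-connected.
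\end{proof}

For $P=M$ or $P=N$, let $E_n(P)\subseteq C_n(P)$ be the open set of configurations with at least one particle in $U$.

\begin{lem}\label{lem:miss}
We have $\low S(C_n(P),E_n(P))\geq n$.
\end{lem}

\begin{proof}
Assume $n\geq1$, and call an open set $O\subseteq C_n(P)$ \emph{good} if $\low S(O,O\cap E_n(P))\geq n$. Given disjoint open sets $O_1,\dots,O_n\subseteq P$, the configurations with one particle in each of them form an open set $O$, which we call a \emph{box}. The double cover is trivial over $O$, and $(O,O\cap E_n(P))$ is the product of the $n$ pairs
\[
\bigl(O_k\times X,\ (O_k\cap U)\times X\bigr).
\]
As $P$ is locally path-connected and $U$ is dense, every path-component of $O_k$ meets $U$. So each of these pairs has $H_0=0$. Their subspaces are open, so the relative Eilenberg--Zilber theorem and \eqref{eq:kunneth} show that boxes are good.

Disjoint unions of boxes are then good too. This class of sets is closed under finite intersections, since two boxes intersect in a disjoint union of boxes indexed by $\Sigma_n$. By Mayer--Vietoris, $O\cup O'$ is good whenever $O$, $O'$ and $O\cap O'$ are. Induction on $m$ now shows that any union of $m$ members of the class is good. Finally, every singular chain lies over a finite union of boxes, so $C_n(P)$ is good.
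\end{proof}

\section{The filtration by ties}\label{sec:filtration}

This section proves the estimate which drives the induction.

\begin{prop}\label{prop:key}
Let $n\geq1$. The map $t_*\colon H_iR_{n-1}\to H_iR_n$ is surjective provided that
\[
i<1+\low R_{n-1},\qquad i<j-1+\low R_{n-j}\ \text{ for } 2\leq j\leq n,\qquad\text{and}\quad i<n .
\]
\end{prop}

\noindent We filter $C_n$ by the open sets $V_j=\{c : r_1(c)<r_{j+1}(c)\}$, so that
\[
\varnothing=V_0\subseteq V_1\subseteq\dots\subseteq V_n=E_n(N)\subseteq C_n .
\]
A configuration lies in $V_j$ when its least radius is finite and is attained by at most $j$ particles.

\begin{lem}\label{lem:layers}
For $1\leq j\leq n$ we have
\[
H_*R(V_j,V_{j-1})\cong H_*\bigl(S(C_j(U),G_j)\otimes_\Lambda R_{n-j}\bigr).
\]
\end{lem}

\begin{proof}
The set $W=\{c: r_j(c)<r_{j+1}(c)\}$ is open, and $V_j=W\cup V_{j-1}$. By excision we may replace $R(V_j,V_{j-1})$ by $R(W,W\cap V_{j-1})$. Consider the product $Q$ and its subspaces $Q'$, $Q''$ given by
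\[
Q=C_j(U)\times C_{n-j},\qquad Q'=G_j\times C_{n-j},\qquad Q''=C_j(U)\times B_{n-j}.
\]
Separating the $j$ particles of least radius from the rest identifies $W$ with the open subset
\[
\{(c',c'')\in Q : r_j(c')<r_1(c'')\}.
\]
Under this identification $W\cap V_{j-1}=W\cap Q'$ and $W\cap B_n=W\cap Q''$. The product $c'\cdot c''$ identifies $W^+$ with the restriction to $W$ of the double cover
\[
Q^+=\bigl(C_j^+(U)\times C_{n-j}^+\bigr)/(\nu\times\nu)
\]
of $Q$. We use this cover to define $S(-)$ on subspaces of $Q$.

Now shrink the first configuration towards the origin, by the homotopy
\[
(c',c'')\longmapsto(\lambda^\tau c',c''),\qquad
\lambda=\min\Bigl\{1,\frac{r_1(c'')}{2r_j(c')}\Bigr\},\qquad 0\leq\tau\leq1 .
\]
It starts at the identity of $Q$ and ends with a map into $W$. It carries each of $W$, $Q'$ and $Q''$ into itself, and it lifts to $Q^+$. So the inclusion of $W$ induces a chain homotopy equivalence
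\[
R(W,W\cap V_{j-1})\simeq S(Q)/\bigl(S(Q')+S(Q'')\bigr).
\]
The Eilenberg--Zilber maps and chain homotopies for $C_j^+(U)\times C_{n-j}^+$ are natural in both factors. They therefore descend to the quotient by the chains lying over $Q'$ and over $Q''$, and then to the coinvariants of $\nu\times\nu$. This gives a chain homotopy equivalence between the right-hand side and $S(C_j(U),G_j)\otimes_\Lambda R_{n-j}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The image of $t$ lies in $V_1^+$, so $t_*$ factors as
\[
H_iR_{n-1}\to H_iR(V_1)\to H_iR(V_2)\to\dots\to H_iR(V_n)\to H_iR_n .
\]
We check that each of these maps is surjective.

For the first, take $j=1$ in the proof above. As a map into $Q^+$, $t$ is $c\mapsto(u(c),c)$. A straight line in $U$ deforms it to $c\mapsto(z,c)$ for a fixed $z\in U$, without changing the second coordinate. So the first map is induced by the inclusion
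\[
R_{n-1}\simeq S(\{z\})\otimes_\Lambda R_{n-1}\longrightarrow S(C_1(U))\otimes_\Lambda R_{n-1},
\]
whose cokernel is $S(C_1(U),\{z\})\otimes_\Lambda R_{n-1}$. Since $C_1(U)=U\times X$ is path-connected, $\low S(C_1(U),\{z\})\geq1$. By \eqref{eq:kunneth} the cokernel has no homology below degree $1+\low R_{n-1}$, and so none in degree $i$.

For the middle maps, Lemmas \ref{lem:layers} and \ref{lem:ties} together with \eqref{eq:kunneth} give
\[
\low R(V_j,V_{j-1})\geq j-1+\low R_{n-j}>i\qquad(2\leq j\leq n).
\]

For the last map, note that $s$ identifies $(C_{n-1}(M),E_{n-1}(M))$ with $(B_n,V_n\cap B_n)$, and likewise for the double covers. So Lemma \ref{lem:miss} gives $\low S(B_n,V_n\cap B_n)\geq n-1$ and $\low S(C_n,V_n)\geq n$. By \eqref{eq:ses} we get $\low R(C_n,V_n)\geq n>i$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The induction}
We deduce the theorem from Lemmas \ref{lem:onto} and \ref{lem:zero}, which are proved immediately afterwards.

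\begin{proof}[Proof of the Main Theorem]
We first show by induction that
\begin{equation}\label{eq:IH}
\low R_n\geq\tfrac n3\qquad\text{for all } n\geq0 .
\end{equation}
This is trivial for $n=0$. It holds for $n=1$ because $C_1=N\times X$ is path-connected and $B_1$ is non-empty. Let $n\geq2$ and $i<\frac n3$, so that $i\leq\frac{n-1}{3}$. Both of the maps
\[
H_iR_{n-2}\xrightarrow{\,t_*\,}H_iR_{n-1}\xrightarrow{\,t_*\,}H_iR_n
\]
are surjective by Lemma \ref{lem:onto}, and their composite is zero by Lemma \ref{lem:zero}. Hence $H_iR_n=0$, which proves \eqref{eq:IH}.

Now consider the exact sequence
\[
H_{i+1}R_{n+1}\xrightarrow{\,\partial\,}H_iC_n^+\xrightarrow{\,s_*\,}H_iC_{n+1}^+\xrightarrow{\,q\,}H_iR_{n+1}.
\]
If $i\leq\frac n3$, the last group vanishes by \eqref{eq:IH}, so $s_*$ is surjective. If $i\leq\frac{n-2}{3}$ then $i+1\leq\frac{n+1}{3}$, so $t_*$ maps onto the first group by Lemma \ref{lem:onto}. As $\partial t_*=0$ by Lemma \ref{lem:zero}, we get $\partial=0$, and $s_*$ is also injective.
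\end{proof}

\subsection{Surjectivity on homology}

\begin{lem}\label{lem:onto}
Let $n\geq1$, and suppose that $\low R_m\geq\frac m3$ for all $m<n$. Then $t_*\colon H_iR_{n-1}\to H_iR_n$ is surjective for $i\leq\frac n3$.
\end{lem}

\begin{proof}
The bounds in Proposition \ref{prop:key} are at least $\frac{n+2}{3}$, $\frac{n+2j-3}{3}$ (where $j\geq2$) and $n$ respectively. All of these exceed $\frac n3$.
\end{proof}

\subsection{Zero on homology}

\begin{lem}\label{lem:zero}
On $H_iR_n$ we have $\partial t_*=0$ and $t_*t_*=0$, for all $i$ and all $n\geq0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:st}, the maps $t_*$ and $s_*$ on the homology of the spaces $C_m^+$ have the same image and the same kernel. So exactness of \eqref{eq:les} gives $t_*q=qt_*=0$ and $\partial t_*=t_*\partial=0$. Therefore, in $H_iR_{n+1}$,
\[
\operatorname{im}t_*\subseteq\ker\partial=\operatorname{im}q\subseteq\ker t_* .\qedhere
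\]
\end{proof}

\begin{rmk}
Omitting the double covers, and using $\bbZ$ in place of $\Lambda$, proves Proposition \ref{prop:key} for unordered configurations. In that setting $s_*$ is injective in all degrees by a transfer argument (see \cite[\S8.1]{Pal}). So $q$ is surjective, and $t_*q=0$ shows that $t_*$ itself vanishes on relative homology. One application of the proposition in each inductive step then gives $\low R_n\geq\frac n2$, which is the range of Segal and Randal-Williams. Thus the two slopes correspond to the two relations $t_*=0$ and $t_*^2=0$.
\end{rmk}

\end{document}
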